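\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}

\title{The Elekes--R\'onyai theorem without incidence theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Raz, Sharir and Solymosi on the number of solutions of $f(a,b)=c$ in a real grid $A\times B\times C$. We obtain both of their unbalanced bounds and the exact description of the exceptional polynomials. The proof is one double count, and the only algebraic geometry it uses is B\'ezout's inequality in the plane. It gives the exponent $9/5$ in place of $11/6$.
\end{abstract}

\section{Introduction}

Call $f\in\R[x,y]$ \emph{special} if $f=h(\varphi(x)+\psi(y))$ or $f=h(\varphi(x)\psi(y))$ for some real univariate polynomials $h,\varphi,\psi$. All constants implied by $O(\cdot)$, $\ll$ and $\gg$ depend only on $d=\deg f$. We prove the main theorem of \cite{RSS} in its general form (Theorem~2 there).

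\begin{theorem}[Raz--Sharir--Solymosi]\label{main}
Suppose that $f\in\R[x,y]$ is not special. Let $A,B,C\subset\R$ be finite sets of sizes $\alpha,\beta,\gamma$, and let $M$ be the number of pairs $(a,b)\in A\times B$ with $f(a,b)\in C$. Then
\begin{align}
M&\ll \alpha^{2/3}\beta^{1/2}\gamma^{2/3}+\alpha^{1/2}\beta^{2/3}\gamma^{2/3}+\alpha+\beta,\label{first}\\
M&\ll \bigl(\alpha^{2/3}\beta^{2/3}+\alpha+\beta\bigr)\gamma^{1/2}.\label{second}
\end{align}
In particular, $M\ll n^{11/6}$ when $\alpha=\beta=\gamma=n$.
\end{theorem}

\paragraph{Previous results and proofs.}
For sets of size $n$, Elekes and R\'onyai \cite{ER} proved $M=o(n^2)$, and Elekes and Szab\'o \cite{ES} obtained a power saving depending on $d$. The proof of Theorem~\ref{main} in \cite{RSS} uses separate arguments for \eqref{first} and \eqref{second}. Each needs the crossing lemma adapted to overlapping curves, theorems of Stein and Ayad on reducibility and decomposability, and an analysis of components shared by many curves. Raz, Sharir and de Zeeuw \cite{RSZ} extended the exponent $11/6$ to surfaces $F(x,y,z)=0$.

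The best known bounds, $M\ll n^{12/7}$ and $|f(A\times B)|\gg n^{3/2}$, are due to Solymosi and Zahl \cite{SZ}. Their argument is short, but it takes as input both a Szemer\'edi--Trotter theorem for curves and the analysis of shared components in \cite{RSZ}. That analysis describes the exceptions only locally and analytically, so a further result is needed to reach the polynomial forms. In the other direction, Pohoata \cite{Po} recently showed that $|f(A\times A)|\le n^{2-c}$ is possible for a non-special $f$ and a fixed $c>0$.

\paragraph{What is new.}
Sections \ref{tools}--\ref{count} give a complete proof of Theorem~\ref{main} that uses no incidence theorem, no crossing lemma, no theorem of Stein, Bertini or L\"uroth type, and no analysis of shared components. To my knowledge it is the first such proof. There are two simplifications.

First, we count only transversal intersections of curves. B\'ezout's inequality bounds these whether or not the curves share components, and a $2\times2$ determinant shows that tangencies are rare. For nearby points of the grid, the Cauchy--Schwarz inequality is then enough. It gives the single estimate
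\begin{equation}\label{new}
M\ll \alpha^{4/5}\beta^{2/5}\gamma^{3/5}+\beta\gamma^{1/2}\qquad(\alpha\le\beta),
\end{equation}
which, together with trivial bounds, yields both \eqref{first} and \eqref{second}. Second, we obtain the special forms by linear algebra: a certain derivation is either nilpotent, giving the additive form, or diagonalizable, giving the multiplicative form.

The contribution is the proof. The exponent $9/5$ in \eqref{new} is better than $11/6$ but weaker than the $12/7$ of \cite{SZ}. Section~\ref{extra}, which is not needed for Theorem~\ref{main}, shows that the same count does recover the best known bound $|f(A\times B)|\gg n^{3/2}$.

\paragraph{Borrowed ideas.}
Counting solutions of $f(a,b)=f(a',b')$ comes from \cite{SSS,RSS}. Keeping only nearby solutions is the proximity idea of \cite{SZ}. The double count is that of K\H{o}v\'ari, S\'os and Tur\'an \cite{KST}. The function $K$ below is essentially Blaschke's web curvature. It appears as a test for special forms in \cite{ER,ES,dZ}, and Raz and Zahl \cite{RZ} use a version of it as a pointwise non-degeneracy condition. The statement of Lemma~\ref{flat} is known: Tao \cite[Theorem 41]{Tao} proved it over $\mathbb C$ by complex analysis, and the real form is in \cite[Lemma 2.3]{RST}. We prove it from scratch.

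\section{Standard tools}\label{tools}

B\'ezout's inequality says that coprime $g,h\in\R[x,y]$ have at most $\deg g\cdot\deg h$ common zeros. Call a common zero \emph{simple} if $\nabla g$ and $\nabla h$ are linearly independent there.

\begin{lemma}\label{simple}
Any two polynomials $g,h\in\R[x,y]$ of degrees at most $d_1,d_2$ have at most $d_1d_2$ simple common zeros.
\end{lemma}

\begin{proof}
We may assume $g,h\ne0$. Let $t=\gcd(g,h)$. At a zero of $t$, both gradients are multiples of $\nabla t$. So every simple common zero is a common zero of the coprime polynomials $g/t$ and $h/t$.
\end{proof}

\begin{lemma}\label{cells}
Consider the $k^2$ closed rectangular cells formed by $k+1$ vertical and $k+1$ horizontal lines. The zero set of a nonzero polynomial $g$ of degree at most $d$ meets $O(k)$ cells.
\end{lemma}

\begin{proof}
We may assume that $g$ is irreducible. We may also assume that it involves both variables, since an axis-parallel line meets at most $2k$ cells. Then $g$ has at most $d$ zeros on each grid line, so $O(k)$ cells have a zero on their boundary. If any other cell contains a zero, then $g_y=0$ at a leftmost zero in that cell, by the implicit function theorem. Since $g$ and $g_y$ are coprime, there are at most $d^2$ such cells.
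\end{proof}

\section{Recognizing special polynomials}\label{algebra}

A polynomial in only one of the variables is special, so assume from now on that $f_xf_y\not\equiv0$. Define the rational functions
\[
w=\frac{f_{xy}}{f_xf_y},\qquad K=\partial_x\partial_y\log\left|\frac{f_x}{f_y}\right|.
\]
Since $\partial_y\log|f_x|=wf_y$ and $\partial_x\log|f_y|=wf_x$, we have
\begin{equation}\label{jac}
K=(wf_y)_x-(wf_x)_y=w_xf_y-w_yf_x.
\end{equation}

\begin{lemma}\label{flat}
If $K\equiv0$, then $f$ is special.
\end{lemma}

\begin{proof}
If a nonzero rational function $g$ satisfies $\partial_x\partial_y\log|g|=0$, then integration near a point $(x_0,y_0)$ where $g$ is defined and nonzero gives
\begin{equation}\label{sep}
g(x,y)=g(x,y_0)\,g(x_0,y)/g(x_0,y_0).
\end{equation}
This holds on an open set, hence identically. Taking $g=f_x/f_y$, we obtain nonzero real rational functions $p,q$ with $p(x)f_x=q(y)f_y$.

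The derivations $D=p(x)\partial_x$ and $E=q(y)\partial_y$ commute, and a rational function killed by both is constant. Consider the real algebra
\[
R=\{g\in\R[x,y]:Dg=Eg\},
\]
which contains $f$. If $g\in R$, then $Dg=Eg$ can be written with a denominator in $\R[x]$ and also with a denominator in $\R[y]$, so it is a polynomial. Moreover $D(Dg)=DEg=E(Dg)$. Thus $D$ maps $R$ to itself, and its kernel on $R$ consists of the constants.

Let $\ell=\deg_xf\ge1$. We have $\deg_xf_x=\ell-1$ and $\deg_x(pf_x)=\deg_x(qf_y)\le\ell$. Hence there is $\mu\in\R$ such that $p(x)-\mu x$ is bounded as $x\to\infty$. Consequently, if $g\in R$ has degree at most $j$ in $x$, then $(D-j\mu)g$ has degree less than $j$ in $x$ (and is zero if $j=0$). Applying this for $j=\ell,\dots,1,0$ gives
\begin{equation}\label{ann}
D(D-\mu)(D-2\mu)\cdots(D-\ell\mu)f=0.
\end{equation}

\emph{Case $\mu=0$.} Here $D^{\ell+1}f=0$. Let $u$ be the last nonconstant term of $f,Df,D^2f,\dots$. Then $Du$ is a nonzero constant, and we scale $u$ so that $Du=1$. Thus $u_x=1/p(x)$, so $u_{xy}=0$ and $u=\varphi(x)+\psi(y)$. If $g\in R$ and $Dg\in\R[u]$, write $Dg=h'(u)$ with $h$ a polynomial. Then $D(g-h(u))=0$, so $g\in\R[u]$. Working backwards from $D^{\ell+1}f=0$ gives $f\in\R[u]$.

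\emph{Case $\mu\ne0$.} The roots $j\mu$ in \eqref{ann} are distinct, so $f=g_0+\dots+g_\ell$ with $g_j\in R$ and $Dg_j=j\mu g_j$. As $g_0$ is constant, $S=\{j\ge1:g_j\ne0\}$ is nonempty. Write $m=\gcd S=\sum_{j\in S}e_jj$ with integers $e_j$, and put $u=\prod_{j\in S}g_j^{e_j}$. Then $Du=Eu=m\mu u$. For $j\in S$, both $D$ and $E$ kill $g_j/u^{j/m}$, so $g_j$ is a nonzero constant multiple of $u^{j/m}$. Hence $f\in\R[u]$. The rational function $u$ is a polynomial, because a positive power of it is. Finally, $u_x/u=m\mu/p(x)$ does not depend on $y$, so \eqref{sep} gives $u=\varphi(x)\psi(y)$ with real polynomials $\varphi,\psi$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{count}

By symmetry we may assume $1\le\alpha\le\beta$, and clearly we may assume $\gamma\ge1$. By Lemma~\ref{flat} and \eqref{jac}, $H=(f_xf_y)^2K$ is a nonzero polynomial of degree $O(1)$. Put
\[
G=\{P\in A\times B: f(P)\in C,\ (f_xf_yH)(P)\ne0\},\qquad N=|G|.
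\]
So $f_x$, $f_y$ and $K$ are nonzero on $G$. The polynomial $f_xf_yH$ vanishes identically on $O(1)$ vertical lines and has $O(1)$ zeros on every other vertical line. Hence
\begin{equation}\label{MN}
M\le N+O(\alpha+\beta).
\end{equation}
On an axis-parallel line through a point of $G$, the polynomial $f$ is nonconstant and so takes each value at most $d$ times. This gives the trivial bounds
\begin{equation}\label{triv}
N\le\alpha\beta,\qquad N\le d\alpha\gamma,\qquad N\le d\beta\gamma.
\end{equation}

Fix an integer $1\le k\le\alpha$. Split each of $A$ and $B$ into $k$ blocks of consecutive elements, of sizes at most $2\alpha/k$ and $2\beta/k$ respectively. Draw a $k\times k$ grid whose lines avoid $A\times B$ and whose cells each contain one product of blocks. Let $X\subset A^2$ and $Y\subset B^2$ be the sets of ordered pairs lying in a common block. Then
\[
|X|\le2\alpha^2/k,\qquad |Y|\le2\beta^2/k.
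\]
A \emph{link} is an ordered pair of points $P=(a,b)$, $P'=(a',b')$ of $G$, lying in the same cell, with
\[
f(P)=f(P')\qquad\text{and}\qquad w(P)\ne w(P').
\]
A link is determined by its \emph{$X$-pair} $(a,a')\in X$ and its \emph{$Y$-pair} $(b,b')\in Y$. Its \emph{slope} is $\sigma=f_y(P)/f_y(P')$; this is the slope of the curve $f(a,s)=f(a',t)$ at $(s,t)=(b,b')$. Let $L$ be the number of links.

\paragraph{Step 1: there are many links.}
Divide $G$ into classes according to the cell and the value of $f$. By Lemma~\ref{cells}, applied to $f-c$ for each $c\in C$, there are $O(k\gamma)$ nonempty classes. If $w$ is not constant on a class, then every point of that class is the first point of a link.

Suppose instead that $f=c$ and $w=\lambda$ throughout a class. Its points are common zeros of $f-c$ and $f_{xy}-\lambda f_xf_y=f_xf_y(w-\lambda)$. At these points the two gradients are $\nabla f$ and $f_xf_y\nabla w$, which are independent by \eqref{jac}. By Lemma~\ref{simple}, the class has at most $2d^2$ points. Therefore
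\begin{equation}\label{many}
N\le L+O(k\gamma).
\end{equation}

\paragraph{Step 2: there are few links.}
We apply Lemma~\ref{simple} twice more, to polynomials in variables $s,t$.

\smallskip\noindent
(a) \emph{At most $d^2$ links have a given $Y$-pair $(b,b')$ and a given slope $\sigma$.}

Indeed, the $X$-pair of such a link is a common zero of
\[
f(s,b)-f(t,b')\qquad\text{and}\qquad f_y(s,b)-\sigma f_y(t,b').
\]
It is simple, because the Jacobian determinant there is
\[
f_x(P')f_{xy}(P)-\sigma f_x(P)f_{xy}(P')
=f_x(P)f_x(P')f_y(P)\bigl(w(P)-w(P')\bigr)\ne0.
\]

\noindent
(b) \emph{Given $(a_1,a_1'),(a_2,a_2')\in X$, at most $d^2$ ordered pairs of links have these respective $X$-pairs, a common $Y$-pair, and different slopes.}

Indeed, let the links be $(P_i,P_i')$, with slopes $\sigma_i$. Their common $Y$-pair is a common zero of
\[
f(a_1,s)-f(a_1',t)\qquad\text{and}\qquad f(a_2,s)-f(a_2',t).
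\]
It is simple, because the Jacobian determinant there is $f_y(P_1')f_y(P_2')(\sigma_2-\sigma_1)\ne0$.

\smallskip
For $\eta\in Y$, let $r_\eta$ be the number of links with $Y$-pair $\eta$. The number of ordered pairs of links with a common $Y$-pair and different slopes is at least $\sum_\eta r_\eta(r_\eta-d^2)$ by (a), and at most $d^2|X|^2$ by (b). By Cauchy--Schwarz,
\[
L^2\le|Y|\sum_\eta r_\eta^2\le d^2|Y|\bigl(L+|X|^2\bigr),
\]
and so
\begin{equation}\label{few}
L\ll|Y|+|X||Y|^{1/2}.
\end{equation}

\paragraph{Step 3: choosing $k$.}
Combining \eqref{many} and \eqref{few} gives
\[
N\ll k\gamma+\frac{\beta^2}{k}+\frac{\alpha^2\beta}{k^{3/2}}.
\]
This also holds for $k>\alpha$, since $N\le d\alpha\gamma$. Taking $k=\lceil(\alpha^2\beta/\gamma)^{2/5}+\beta\gamma^{-1/2}\rceil$, we get
\[
N\ll\alpha^{4/5}\beta^{2/5}\gamma^{3/5}+\beta\gamma^{1/2}+\gamma.
\]
The last term can be dropped: if $\gamma>\beta\gamma^{1/2}$, then $N\le\beta^2<\beta\gamma^{1/2}$ anyway. With \eqref{MN}, this proves \eqref{new}.

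Since $\alpha\le\beta$, we have shown that $N^5\ll(\alpha\beta\gamma)^3$ or $N^2\ll\beta^2\gamma$. We finish by multiplying by the trivial bounds \eqref{triv}. In the first case,
\[
N^6\ll(\alpha\beta\gamma)^3(\beta\gamma)=\alpha^3\beta^4\gamma^4
\qquad\text{and}\qquad
N^6\ll(\alpha\beta\gamma)^3(\alpha\beta)=\alpha^4\beta^4\gamma^3.
\]
In the second case,
\[
N^6\ll(\beta^2\gamma)(\alpha\beta)(\beta\gamma)(\alpha\gamma)^2=\alpha^3\beta^4\gamma^4
\qquad\text{and}\qquad
N\ll\beta\gamma^{1/2}.
\]
In each case, by \eqref{MN}, the left inequality gives \eqref{first} and the right one gives \eqref{second}. This completes the proof of Theorem~\ref{main}.\qed

\section{A supplement: the exponent $3/2$}\label{extra}

Exchanging the roles of $B$ and $C$ in the count recovers the expansion bound of Solymosi and Zahl \cite{SZ}, again with no incidence theorem. Here we also use B\'ezout's inequality in three variables: three real polynomials of degree at most $d$ have at most $d^3$ common zeros in $\R^3$ at which their Jacobian determinant is nonzero \cite[\S11.5]{BCR}.

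\begin{proposition}
If $f$ is not special and $A,B\subset\R$ have size $n$, then $|f(A\times B)|\gg n^{3/2}$.
\end{proposition}

\begin{proof}
Take $C=f(A\times B)$, define $G$ and $N$ as before, and assume that $n$ is large in terms of $d$. Then $N\ge n^2-O(n)$ by \eqref{MN}, and $|C|\gg n$ by \eqref{triv}. Let $k=\lfloor\varepsilon n\rfloor$ with $\varepsilon=\varepsilon(d)>0$ small. Split each of $A$ and $C$ into $k$ nearly equal blocks of consecutive elements. The sets $X\subset A^2$ and $Y\subset C^2$ of pairs in a common block satisfy $|X|\ll n$ and $|Y|\ll|C|^2/n$.

Put $v=f_{xy}/f_x-f_{yy}/f_y$, so that $v_x=K$. A link is now an ordered pair $P=(a,b)$, $P'=(a',b)$ of points of $G$ with $X$-pair $(a,a')\in X$, with $Y$-pair $(f(P),f(P'))\in Y$, and with $v(P)\ne v(P')$. Its slope is again $\sigma=f_y(P)/f_y(P')$.

Classify the points $(a,b)\in G$ by $b$, the block of $a$, and the block of $f(a,b)$. Lemma~\ref{cells}, applied to the curves $z=f(x,b)$ in the $(x,z)$-plane, shows that there are $O(kn)$ classes. A class on which $v$ equals a constant $\lambda$ has $O(1)$ points, since they are simple common zeros of $y-b$ and the polynomial $f_xf_y(v-\lambda)$. As in Step~1, $L\ge N-O(kn)\ge n^2/2$.

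Links with a given $Y$-pair $(c,c')$ and slope $\sigma$ give common zeros $(s,t,y)=(a,a',b)$ of
\[
f(s,y)-c,\qquad f(t,y)-c',\qquad f_y(s,y)-\sigma f_y(t,y).
\]
The Jacobian determinant there is $f_x(P)f_x(P')f_y(P)\bigl(v(P')-v(P)\bigr)\ne0$. So (a) holds with $d^3$ in place of $d^2$. Two links $(a_i,a_i',b_i)$ with a common $Y$-pair and different slopes give a common zero $(s,t)=(b_1,b_2)$ of
\[
f(a_1,s)-f(a_2,t),\qquad f(a_1',s)-f(a_2',t).
\]
The Jacobian determinant there is $f_y(P_1')f_y(P_2')(\sigma_2-\sigma_1)\ne0$. So (b) holds too, and \eqref{few} follows as before. Thus $n^2\ll|Y|+n|Y|^{1/2}$, which gives $n^2\ll|Y|\ll|C|^2/n$.
\end{proof}

\end{document}
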